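\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}

\newcommand{\ids}{\textsc{Independent Dominating Set}}
\newcommand{\wids}{\textsc{Weighted Independent Dominating Set}}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\mix}{mix}

\title{A dichotomy for independent domination in $H$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of finding an independent dominating set of minimum size or weight. We show that, on $H$-free graphs, both versions are polynomial-time solvable if $H$ is an induced subgraph of $P_6+sP_2$ for some $s\geq 0$. They are known to be $\mathsf{NP}$-complete for every other $H$, so this yields a complete dichotomy (see Theorem~\ref{thm:main}). In particular, we settle the case of $P_5$-free graphs, which has been open since at least 2007.
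\end{abstract}

\section{Introduction}

This paper is about dominating a graph with pairwise nonadjacent vertices. A set $I$ of vertices of a graph $G$ is an \emph{independent dominating set} if no two vertices of $I$ are adjacent and every other vertex has a neighbor in $I$. These sets are exactly the maximal independent sets of $G$. One of them can be found greedily, but finding a smallest one is $\mathsf{NP}$-hard, and we ask which forbidden induced subgraphs $H$ make it tractable. For ordinary, total and semitotal domination, this question has been answered for every $H$ \cite{Kor92,GMunR20}.

For independent domination, the answer has been incomplete. The problem is $\mathsf{NP}$-complete on $H$-free graphs if $H$ contains a cycle \cite{ZZ95,BL03}, an induced claw \cite{YG80} or an induced $2P_3$ \cite{Zve06}. It is polynomial-time solvable if $H$ is $sP_2$, $P_4$ or $P_2+P_3$ (see \cite{BY89,LMP15,LMMZ17}), and adding isolated vertices to $H$ is easily seen to preserve tractability. The best known of the remaining cases is $H=P_5$. It was raised in 2007 by Ho\`ang, Kami\'nski, Lozin, Sawada and Shu \cite{HKLSS10}, together with the same question for maximum independent sets. The latter was answered by Lokshtanov, Vatshelle and Villanger \cite{LVV14}, whereas independent domination was solved only on subclasses of $P_5$-free graphs \cite{LMP15,LMMZ17}. Lozin, Malyshev, Mosca and Zamaraev \cite[Open Problem~2]{LMMZ17} posed the question again for weighted graphs, and pointed out that it is open for $\{P_5,C_5\}$-free graphs and for $P_6$-free graphs as well.

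Formally, we deal with the following problem, in which weights are written in binary and may have either sign. The special case where all weights equal $1$ is \ids.

\begin{center}
\fbox{\begin{minipage}{.95\textwidth}
\wids\\[2pt]
\begin{tabular}{r p{0.78\textwidth}}
\textit{Instance:} & A graph $G$, a function $w\colon V(G)\to\mathbb{Q}$ and a number $k\in\mathbb{Q}$.\\
\textit{Question:} & Does $G$ have an independent dominating set of weight at most $k$?
\end{tabular}
\end{minipage}}
\end{center}

We rely on the following theorem, which Grzesik, Klimo\v{s}ov\'a, Pilipczuk and Pilipczuk proved in order to find maximum weight independent sets in $P_6$-free graphs, following the approach of \cite{FV10,LVV14}.

\begin{theorem}[{\cite{GKPP22}}]\label{thm:gkpp}
Given a $P_6$-free graph $G$, one can compute in polynomial time a family $\mathcal{F}$ of subsets of $V(G)$ with the following property. For every maximal independent set $I$ of $G$, some minimal chordal completion of $G$ adds no edge incident to $I$ and has all its maximal cliques in $\mathcal{F}$.
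\end{theorem}

The dynamic program of \cite{FV10,LVV14,GKPP22} does not handle domination, since it does not record which vertices of a separator have been dominated, and a priori there are exponentially many possibilities. We show that polynomially many suffice in $P_6$-free graphs. We then reduce all other open cases to this one, and obtain the following classification.

\begin{theorem}\label{thm:main}
Let $H$ be a graph. If $H$ is an induced subgraph of $P_6+sP_2$ for some $s\geq0$, then \ids\ and \wids\ are polynomial-time solvable on $H$-free graphs. Otherwise, both are $\mathsf{NP}$-complete on $H$-free graphs.
\end{theorem}

Thus weights never change the complexity of the problem on $H$-free graphs, although they do on chordal graphs \cite{Far82,Cha04} (see also \cite{LMMZ20}). The reduction to $P_6$-free graphs does not depend on the objective function, so we state it separately.

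\begin{theorem}\label{thm:reduction}
Let $s\geq 0$ be fixed. Given a $(P_6+sP_2)$-free graph $G$, one can compute in polynomial time a family $\mathcal{J}$ of independent sets such that $G-N[J]$ is $P_6$-free for every $J\in\mathcal{J}$, and every maximal independent set of $G$ contains a member of $\mathcal{J}$.
\end{theorem}

Parts of our proof resemble an argument used by Galby, Mann and Ries \cite[Section~4]{GMR21} to decide whether one edge contraction reduces the total domination number of a $(P_4+kP_3)$-free graph. They remove the closed neighborhood of an induced copy of part of the forbidden forest and examine the remaining components. A vertex adjacent to some but not all vertices of a component is the end of an induced $P_3$ running into it. As these paths must not combine into the forbidden forest, such vertices attach in a very restricted way. One can then exchange the solution around a component while many other vertices remain dominated automatically. In \cite{GMR21} the components are cliques. We use their first step in Lemma~\ref{lem:cover}, and similar arguments for arbitrary components occur at every level of a recursive decomposition (Lemmas~\ref{lem:laminar} and~\ref{lem:trace}, and Claim~\ref{clm:exchange}). Automatically dominated vertices also appear in \cite{LMMZ17}, where they are used to find so-called permissible vertices.

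On the way to Theorem~\ref{thm:reduction}, we cover all independent sets by polynomially many $P_6$-free induced subgraphs. Coverings of this kind originate in Farber's argument for $2P_2$-free graphs \cite{Far89} and in the amiable families of Lozin and Mosca \cite{LM12}. Coverings of $kH$-free graphs by quasi-polynomially many $H$-free subgraphs were recently obtained in \cite{GLMN26,NR26}. For our problem a covering is not enough, because the vertices outside the chosen subgraph still have to be dominated.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:hard} recalls the known hardness results, and Section~\ref{sec:algo} contains our algorithms and the proof of Theorem~\ref{thm:reduction}. Theorem~\ref{thm:main} is derived in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists some consequences and questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. When $G$ is understood, we write $V=V(G)$ and $n=|V|$. The path and the cycle on $t$ vertices are $P_t$ and $C_t$, and the \emph{claw} is $K_{1,3}$. We write $G+H$ for the disjoint union of $G$ and $H$, and $sG$ for the disjoint union of $s$ copies of $G$. A graph is \emph{$H$-free} if none of its induced subgraphs is isomorphic to $H$, and $\mathcal{H}$-free if it is $H$-free for all $H\in\mathcal{H}$.

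The set of neighbors of a vertex $v$ is $N(v)$. For $S\subseteq V$, we let $N[S]=S\cup\bigcup_{v\in S}N(v)$ and $N(S)=N[S]\setminus S$. We say that $S$ \emph{dominates} $S'$ if $S'\subseteq N[S]$. The subgraph induced by $S$ is $G[S]$, and $G-S=G[V\setminus S]$. A set $S$ is \emph{connected} if it is nonempty and $G[S]$ is connected. The \emph{components} of $S$ are its maximal connected subsets. ``Maximal'' always refers to inclusion, and the graph with no vertices has $\varnothing$ as its only maximal independent set. The weight of a set $S$ is $w(S)=\sum_{v\in S}w(v)$.

Two disjoint sets are \emph{anticomplete} if no edge joins them. A vertex $v\notin S$ is \emph{complete} to $S$ if $S\subseteq N(v)$, and \emph{mixed} on $S$ if it has both a neighbor and a nonneighbor in $S$. The set of vertices mixed on $S$ is denoted by $\mix(S)$. The next two observations describe the two ways in which a vertex can attach to a connected set. The second holds because a maximal independent set meets every component.

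\begin{observation}\label{obs:mixed}
If $v$ is mixed on a connected set $K$, then there are $a,b\in K$ such that $v,a,b$ is an induced path.
\end{observation}

\begin{observation}\label{obs:free}
If $v\notin U$ is complete to a component of $U$, then $v$ has a neighbor in every maximal independent set of $G[U]$.
\end{observation}

Let $I$ be a maximal independent set of $G$. We call $U\subseteq V$ \emph{$I$-closed} if $N(U)\cap I=\varnothing$. Every superset of $I$ is $I$-closed, and the following is immediate.

\begin{observation}\label{obs:closed}
If $U$ is $I$-closed, then $I\cap U$ is a maximal independent set of $G[U]$, and every union of components of $U$ is $I$-closed.
\end{observation}

A family of sets is \emph{laminar} if any two members are disjoint or nested. A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $\beta(t)\subseteq V$ at each node $t$, such that both ends of each edge lie in a common bag, and the nodes whose bags contain a given vertex form a nonempty subtree. A \emph{chordal completion} of $G$ is a chordal graph obtained from $G$ by adding edges. It is well known that a chordal graph has a tree decomposition whose bags are its maximal cliques. Finally, we need the following classical result.

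\begin{theorem}[\cite{BY89,TIAS77}]\label{thm:sP2}
For fixed $s\geq1$, an $sP_2$-free graph has polynomially many maximal independent sets, and they can be listed in polynomial time.
\end{theorem}

\section{Hardness results}\label{sec:hard}

The three results of this section are known. Two of them have short proofs, which we recall.

\begin{theorem}[\cite{Zve06}]\label{thm:2P3}
\ids\ is $\mathsf{NP}$-complete on $2P_3$-free graphs.
\end{theorem}

\begin{proof}
Take an instance of \textsc{3-Sat} with $p$ variables in which no clause contains two opposite literals. Create an edge $x\bar x$ for each variable $x$ and a clique $K$ with one vertex per clause, and join each clause to its literals. Every induced $P_3$ meets $K$, so the graph is $2P_3$-free. A maximal independent set has at most one vertex in $K$, and hence exactly one vertex in each edge $x\bar x$. Those of size at most $p$ therefore avoid $K$, and they correspond to the satisfying assignments.
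\end{proof}

The maximal independent sets of the line graph of $G$ are the maximal matchings of $G$, and line graphs are claw-free. The $\mathsf{NP}$-completeness of \textsc{Minimum Maximal Matching} thus gives the following.

\begin{theorem}[\cite{YG80}]\label{thm:claw}
\ids\ is $\mathsf{NP}$-complete on claw-free graphs.
\end{theorem}

\begin{theorem}[\cite{ZZ95,BL03}]\label{thm:cycles}
For every $\ell\geq3$, \ids\ is $\mathsf{NP}$-complete on $\{C_3,\ldots,C_\ell\}$-free graphs.
\end{theorem}

\begin{proof}
We reduce from \textsc{Dominating Set}. Let $G$ have $m$ edges, and obtain $G'$ by replacing each edge $uv$ with a path $u,p_1,\ldots,p_{3\ell},v$. Every cycle of $G'$ is longer than $\ell$.

Let $D$ dominate $G$. For each edge $uv$ with exactly one end in $D$, say $u$, add $p_3,p_6,\ldots,p_{3\ell}$ to $D$. For every other edge, add $p_2,p_5,\ldots,p_{3\ell-1}$. The result is an independent dominating set of $G'$ of size $|D|+\ell m$.

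Conversely, let $D'$ dominate $G'$. On the path replacing $uv$, it meets each of the $\ell$ triples $\{p_{3i-2},p_{3i-1},p_{3i}\}$. If it has exactly $\ell$ inner vertices of this path and contains $p_1$, then it must contain $p_4,p_7,\ldots,p_{3\ell-2}$ and $v$. Hence $D'\cap V(G)$, together with one end of every edge whose path has more than $\ell$ inner vertices in $D'$, dominates $G$. This set has size at most $|D'|-\ell m$.
\end{proof}

\section{Algorithms}\label{sec:algo}

We first treat $P_6$-free graphs, beginning with two lemmas on mixed vertices. For $Z\subseteq V$ and $v\notin Z$, let $Z(v)$ be the union of the components of $Z$ in which $v$ has a neighbor.

\begin{lemma}\label{lem:laminar}
Let $G$ be $P_6$-free, let $Z\subseteq V$ be nonempty, and let $M\subseteq V\setminus Z$ be such that no vertex of $M$ is complete to a component of $Z$. Then one can compute in polynomial time a laminar family $\mathcal{L}(Z,M)$ of at most $2n$ nonempty unions of components of $Z$ such that
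\begin{itemize}
\item[(i)] $Z$, every component of $Z$, and every nonempty set $Z(v)$ with $v\in M$ are members; and
\item[(ii)] every disconnected member is the disjoint union of two members.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Z(u)$ and $Z(v)$ are neither disjoint nor nested for some $u,v\in M$. Then $Z$ has components $K_u\subseteq Z(u)\setminus Z(v)$, $K_v\subseteq Z(v)\setminus Z(u)$ and $K\subseteq Z(u)\cap Z(v)$. By Observation~\ref{obs:mixed}, there are induced paths $u,a,b$ and $v,a',b'$ with $a,b\in K_u$ and $a',b'\in K_v$. Let $P$ be a shortest path from $u$ to $v$ in $G[K\cup\{u,v\}]$. Then $b,a,P,a',b'$ is an induced path on at least six vertices, a contradiction.

It follows that the sets listed in (i) form a laminar family. For a disconnected member $U$, the maximal members properly contained in $U$ partition $U$ into at least two parts. As long as some $U$ has three or more parts, we add the union of two of them to the family, which keeps it laminar. A laminar family of nonempty subsets of $V$ has at most $2n$ members, so the process stops within $2n$ steps, and then (ii) holds.
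\end{proof}

The second lemma shows that the mixed vertices left undominated by a partial solution are determined by just two vertices. For $B,S\subseteq V$, define
\[
\mathcal{T}(B,S)=\{\varnothing\}\cup\Big\{\,\{v\in S\colon N(v)\cap B\subseteq N(r)\cup N(x)\}\ \colon\ r,x\in V\Big\}.
\]
This family has at most $n^2+1$ members and can be computed in polynomial time.

\begin{lemma}\label{lem:trace}
Let $G$ be $P_6$-free, let $K$ be a connected set, let $B\subseteq V\setminus N[K]$ and let $S\subseteq\mix(K)$. Then $S\setminus N(X)\in\mathcal{T}(B,S)$ for every maximal independent set $X$ of $G[B]$.
\end{lemma}

\begin{proof}
Let $R=S\setminus N(X)$, which we may assume to be nonempty. Write $N_B(v)=N(v)\cap B$ and $N_X(v)=N(v)\cap X$. If $v\in R$ and $z\in N_B(v)$, then $z\notin X$, and so $N_X(z)\neq\varnothing$ by the maximality of $X$.

\begin{claim}\label{clm:same}
If $u,v\in R$, $y\in N_B(u)\setminus N(v)$ and $z\in N_B(v)\setminus N(u)$, then $N_X(y)=N_X(z)$.
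\end{claim}

\begin{claimproof}
Suppose not. By symmetry, we may assume that there is $p\in N_X(y)\setminus N_X(z)$. Let $q\in N_X(z)$, and let $v,a,b$ be an induced path with $a,b\in K$. Recall that $K$ is anticomplete to $B$ and that $\{u,v\}$ is anticomplete to $X$.

If $y$ is adjacent to $z$, then $b,a,v,z,y,p$ is an induced $P_6$. So $y$ is not adjacent to $z$. If $y$ is adjacent to $q$, then $b,a,v,z,q,y$ is an induced $P_6$. So $y$ is not adjacent to $q$ either. Now let $P$ be a shortest path from $u$ to $v$ in $G[K\cup\{u,v\}]$. Then $p,y,P,z,q$ is an induced path on at least six vertices, a contradiction.
\end{claimproof}

Choose $r\in R$ such that $N_B(r)$ is maximal, and let $Y=\bigcup_{v\in R}N_B(v)\setminus N(r)$. We show that $N_X(y)=N_X(z)$ for all $y,z\in Y$. Let $u,v\in R$ be adjacent to $y$ and $z$, respectively. If $y\notin N(v)$ and $z\notin N(u)$, then Claim~\ref{clm:same} applies directly. Otherwise one of $u$ and $v$, say $v$, is adjacent to both $y$ and $z$. Since $N_B(v)\not\subseteq N_B(r)$, the choice of $r$ gives a vertex $y'\in N_B(r)\setminus N(v)$. Applying Claim~\ref{clm:same} twice to the pair $r,v$ yields $N_X(y)=N_X(y')=N_X(z)$.

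Hence, if $Y\neq\varnothing$, some $x\in X$ is complete to $Y$. If $Y=\varnothing$, let $x=r$. In both cases, every $v\in R$ satisfies $N_B(v)\subseteq N(r)\cup N(x)$. Conversely, $N(r)\cup N(x)$ is disjoint from $X$, so every $v\in S$ satisfying this inclusion belongs to $R$. Thus $R\in\mathcal{T}(B,S)$.
\end{proof}

We use Theorem~\ref{thm:gkpp} only through the following consequence.

\begin{lemma}\label{lem:pieces}
Given a $P_6$-free graph $G$, one can compute in polynomial time a family $\mathcal{X}(G)$ of nonempty subsets of $V$ with the following property. For every maximal independent set $I$ of $G$, there is a family $\mathcal{D}_I\subseteq\mathcal{X}(G)$ of connected $I$-closed sets such that
\begin{itemize}
\item[(i)] every component of $V$ belongs to $\mathcal{D}_I$; and
\item[(ii)] for every $D\in\mathcal{D}_I$ with $|D|\geq2$, there is an $I$-closed set $D'\in\mathcal{X}(G)$ such that $D'\subsetneq D$, $I\cap D'=I\cap D$, and every component of $D'$ belongs to $\mathcal{D}_I$.
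\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be given by Theorem~\ref{thm:gkpp}. Let $\mathcal{Y}$ consist of the sets $V\setminus((\Omega\setminus X)\cup N(X))$ with $\Omega\in\mathcal{F}\cup\{\varnothing\}$, $X\subseteq\Omega$ and $|X|\leq1$. Let $\mathcal{X}(G)$ consist of the nonempty sets $D\cap Y$, where $D$ is a component of a member of $\mathcal{Y}$ and $Y\in\mathcal{Y}$. As $V\in\mathcal{Y}$, all components of members of $\mathcal{Y}$ belong to $\mathcal{X}(G)$.

Fix $I$. It remains independent in the chordal completion given by Theorem~\ref{thm:gkpp}. Therefore $G$ has a tree decomposition $(T,\beta)$ whose bags belong to $\mathcal{F}$ and contain at most one vertex of $I$ each. Attach to $T$ a new leaf with an empty bag, and make it the root. For a node $t$, let
\[
Y_t=V\setminus\big((\beta(t)\setminus I)\cup N(\beta(t)\cap I)\big),
\]
and let $V_t$ be the set of vertices that occur only in bags of proper descendants of $t$. Then $I\subseteq Y_t\in\mathcal{Y}$, so every union of components of $Y_t$ is $I$-closed. Moreover $Y_t\cap\beta(t)=I\cap\beta(t)$, and if this set contains a vertex $x$, then $\{x\}$ is a component of $Y_t$.

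Let $\mathcal{D}_I$ consist of the sets $\{x\}$ with $x\in I$ and, for every node $t$, of the components of $Y_t$ contained in $V_t$. These are connected $I$-closed members of $\mathcal{X}(G)$. At the root we have $Y_t=V_t=V$, which gives (i).

To prove (ii), let $D\in\mathcal{D}_I$ with $|D|\geq2$, and let $t$ be a deepest node such that $D$ is a component of $Y_t$ contained in $V_t$. As $D$ is connected, $t$ has a child $t'$ such that all bags meeting $D$ lie in the subtree $T'$ rooted at $t'$. Let $D'=D\cap Y_{t'}$. Then $I\cap D'=I\cap D\neq\varnothing$ and $D'\in\mathcal{X}(G)$.

We claim that no vertex $z\in N(D)$ belongs to $Y_{t'}$. Note that $z\notin Y_t$, so $z\notin I$, and that $z$ occurs in a bag of $T'$. If $z\in\beta(t)$, then $z\in\beta(t')\setminus I$ and we are done. Otherwise, $z$ is adjacent to a vertex $x\in\beta(t)\cap I$, and all bags containing $z$ lie in $T'$. One of these bags contains $x$. Hence $x\in\beta(t')\cap I$, and again $z\notin Y_{t'}$.

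It follows that $D'$ is a union of components of $Y_{t'}$, and in particular it is $I$-closed. Each of these components either meets $\beta(t')$ and is a single vertex of $I$, or avoids $\beta(t')$ and is contained in $V_{t'}$. So all of them belong to $\mathcal{D}_I$. Finally, if $D'=D$, then since $|D|\geq2$, the set $D$ is a component of $Y_{t'}$ contained in $V_{t'}$, contrary to the choice of $t$.
\end{proof}

\begin{theorem}\label{thm:P6}
A maximal independent set of minimum weight in a $P_6$-free graph can be found in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ be $P_6$-free, with vertices $v_1,\ldots,v_n$. Components can be handled separately, so we assume that $G$ is connected. We scale the weights to integers and then replace $w(v_i)$ with $2^nw(v_i)+2^{i-1}$. Now distinct sets have distinct weights, and a set that is optimal for the new weights is optimal for the original ones. Let $I$ be the unique maximal independent set of minimum weight.

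A \emph{state} is a pair $(U,R)$ of disjoint subsets of $V$. A \emph{solution} of $(U,R)$ is a maximal independent set of $G[U]$ which dominates $R$. For an $I$-closed set $U$, we define the set of \emph{dependants} of $U$ by
\[
\dep(U)=\{v\in V\setminus(U\cup N[I\setminus U])\colon v\text{ is complete to no component of }U\}.
\]
Since $I$ dominates $V$, every vertex of $\dep(U)$ has a neighbor in $I\cap U$.

\begin{claim}\label{clm:exchange}
If $U$ is $I$-closed, then $I\cap U$ is the unique solution of $(U,\dep(U))$ of minimum weight.
\end{claim}

\begin{claimproof}
The set $I\cap U$ is a solution by Observation~\ref{obs:closed} and the preceding remark. Let $X$ be any solution, and let $I'=(I\setminus U)\cup X$. As $U$ is $I$-closed, $I'$ is independent. It dominates $U$, $N[I\setminus U]$ and $\dep(U)$. Every other vertex is complete to a component of $U$, and so has a neighbor in $X$ by Observation~\ref{obs:free}. Hence $I'$ is a maximal independent set of $G$. Therefore $w(X)\geq w(I\cap U)$, with equality only if $X=I\cap U$.
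\end{claimproof}

The algorithm does not know $I$. The next three claims allow it to list the states it needs nevertheless.

\begin{claim}\label{clm:connected}
If $D$ is connected and $I$-closed, then $\dep(D)\in\mathcal{T}(V\setminus N[D],\mix(D))$.
\end{claim}

\begin{claimproof}
Let $B=V\setminus N[D]$. Since $N(B)\subseteq N(D)$, the set $B$ is $I$-closed, and so $I\setminus D=I\cap B$ is a maximal independent set of $G[B]$. Every dependant of $D$ is mixed on $D$, and no vertex of $\mix(D)$ lies in $I$. Hence $\dep(D)=\mix(D)\setminus N(I\cap B)$, and Lemma~\ref{lem:trace} applies with $K=D$.
\end{claimproof}

\begin{claim}\label{clm:shrink}
Let $Z\subseteq D$ be nonempty $I$-closed sets such that $D$ is connected and $I\cap Z=I\cap D$. Then $\dep(Z)$ is the set of vertices of $(D\cup\dep(D))\setminus Z$ that are complete to no component of $Z$.
\end{claim}

\begin{claimproof}
We have $I\setminus Z=I\setminus D$, and $D\cup\dep(D)$ is disjoint from $N[I\setminus D]$. So every vertex described in the statement lies in $\dep(Z)$. Conversely, let $v\in\dep(Z)\setminus D$. Then $v\notin N[I\setminus D]$, and $v$ is not complete to $D$ because it has a nonneighbor in $Z$. Thus $v\in\dep(D)$.
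\end{claimproof}

\begin{claim}\label{clm:split}
Let $Z$ be a nonempty $I$-closed set, let $M=\dep(Z)$ and let $U\in\mathcal{L}(Z,M)$. Then
\[
\dep(U)=\{v\in M\colon Z(v)\subseteq U\}\cup R'
\quad\text{for some}\quad
R'\in\mathcal{T}\big(Z\setminus U,\{v\in M\colon U\subsetneq Z(v)\}\big).
\]
\end{claim}

\begin{claimproof}
Let $B=Z\setminus U$ and $X=I\cap B$. By Observation~\ref{obs:closed}, $U$ and $B$ are $I$-closed and $X$ is a maximal independent set of $G[B]$. We first show that $\dep(U)=M\setminus N(X)$. As $I\setminus U=(I\setminus Z)\cup X$, we have $M\setminus N(X)\subseteq\dep(U)$. Conversely, a vertex $v\in\dep(U)$ is not in $N[X]$. Hence $v\notin B$ and, by Observation~\ref{obs:free}, $v$ is complete to no component of $B$. So $v\in M\setminus N(X)$.

Now let $v\in M$. It has a neighbor in $I\cap Z$, so $Z(v)$ is a member of the laminar family $\mathcal{L}(Z,M)$. If $Z(v)\subseteq U$, then $v\notin N(X)$. If $Z(v)\cap U=\varnothing$, then $v\in N(X)$. The remaining vertices of $M$ form the set $S=\{v\in M\colon U\subsetneq Z(v)\}$. Let $K$ be any component of $U$. Every vertex of $S$ is mixed on $K$, and $B\subseteq V\setminus N[K]$. By Lemma~\ref{lem:trace}, the set $R'=S\setminus N(X)$ belongs to $\mathcal{T}(B,S)$.
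\end{claimproof}

The algorithm builds a list $\mathcal{S}$ of states and stores at most one solution for each of them.

\begin{itemize}
\item[1.] Compute the family $\mathcal{X}(G)$ of Lemma~\ref{lem:pieces}.
\item[2.] For every connected $D\in\mathcal{X}(G)$ and every $R\in\mathcal{T}(V\setminus N[D],\mix(D))$, add $(D,R)$ to $\mathcal{S}$.
\item[3.] For every state $(D,R)$ from step 2 and every $Z\in\mathcal{X}(G)$ with $Z\subsetneq D$, do the following.
\begin{itemize}
\item[3.1] Let $M$ be the set of vertices of $(D\cup R)\setminus Z$ that are complete to no component of $Z$, and compute $\mathcal{L}(Z,M)$.
\item[3.2] For every $U\in\mathcal{L}(Z,M)$ and every $R'\in\mathcal{T}(Z\setminus U,\{v\in M\colon U\subsetneq Z(v)\})$, add $(U,\{v\in M\colon Z(v)\subseteq U\}\cup R')$ to $\mathcal{S}$.
\end{itemize}
\item[4.] Process the states $(U,R)\in\mathcal{S}$ in order of nondecreasing $|U|$. The \emph{candidates} for $(U,R)$ are $U$ itself and all unions of two, possibly equal, sets stored earlier. If some candidate is a solution of $(U,R)$, store the lightest such candidate for this state.
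\item[5.] Output the set stored for $(V,\varnothing)$.
\end{itemize}

There are $O(|\mathcal{X}(G)|^2n^5)$ states, and each has at most $|\mathcal{S}|^2+1$ candidates, so the running time is polynomial.

It remains to show that the output is $I$. Call an $I$-closed set $U$ \emph{solved} if $(U,\dep(U))\in\mathcal{S}$ and the set stored for this state is $I\cap U$. By Claim~\ref{clm:exchange}, $U$ is solved as soon as $(U,\dep(U))\in\mathcal{S}$ and $I\cap U$ is a candidate for it. We prove by induction on $|D|$ that every $D\in\mathcal{D}_I$ is solved.

By Claim~\ref{clm:connected}, the state $(D,\dep(D))$ is added in step 2. If $|D|=1$, then $I\cap D=D$ is a candidate. Otherwise, let $Z=D'$ be given by Lemma~\ref{lem:pieces}(ii), and consider step 3 for $(D,\dep(D))$ and $Z$. By Claim~\ref{clm:shrink}, step 3.1 computes $M=\dep(Z)$. By Claim~\ref{clm:split}, step 3.2 adds $(U,\dep(U))$ for every $U\in\mathcal{L}(Z,M)$. The connected members of $\mathcal{L}(Z,M)$ are the components of $Z$, which are solved by the induction hypothesis. Every other member $U$ is the disjoint union of two smaller members, and if these are solved then $I\cap U$ is a candidate for $(U,\dep(U))$. Hence all members are solved, including $Z$. Since $|Z|<|D|$ and $I\cap Z=I\cap D$, the set $D$ is solved as well.

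As $V\in\mathcal{D}_I$ and $\dep(V)=\varnothing$, step 5 outputs $I$.
\end{proof}

We now turn to $(P_6+sP_2)$-free graphs with $s\geq1$. If a set $A$ induces a $P_6$ in such a graph $G$, then $G-N[A]$ is $sP_2$-free, so Theorem~\ref{thm:sP2} applies to each of its induced subgraphs.

\begin{lemma}\label{lem:cover}
Let $s\geq1$ be fixed. Given a $(P_6+sP_2)$-free graph $G$, one can compute in polynomial time a family $\mathcal{W}$ of subsets of $V$, each inducing a $P_6$-free graph, such that every maximal independent set of $G$ is contained in a member of $\mathcal{W}$.
\end{lemma}

\begin{proof}
If $G$ is $P_6$-free, take $\mathcal{W}=\{V\}$. Otherwise, let $m=s+12$, and let $\mathcal{C}$ consist of the maximal independent sets of all graphs $G-N[A]$, where $A$ induces a $P_6$. Let $\mathcal{W}$ consist of those sets of the following two forms that induce a $P_6$-free graph:
\begin{itemize}
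\item[(a)] $V\setminus N(J\cup\{x\})$, where $J=C\setminus N[Y\cup\{x\}]$ for some $C\in\mathcal{C}$, $x\in V$ and $Y\subseteq V$ with $|Y|<m$;
\item[(b)] $\{v\in V\setminus N(Y')\colon |N(v)\cap F'|\leq2\}$, where $Y',F'\subseteq V$ and $|Y'|=|F'|=m$.
\end{itemize}
By Theorem~\ref{thm:sP2}, $\mathcal{W}$ can be computed in polynomial time.

Let $I$ be a maximal independent set. Among the sets inducing a $P_6$, choose $A$ with $|I\cap N[A]|$ minimum. As $I$ dominates $A$, there is a vertex $x\in I\cap N[A]$. Let $J=I\setminus N[A]$.

\begin{claim}\label{clm:minimal}
The graph $G-N[J\cup\{x\}]$ is $P_6$-free.
\end{claim}

\begin{claimproof}
If $A'$ induces a $P_6$ in this graph, then $N[A']$ avoids $J\cup\{x\}$. Hence $I\cap N[A']\subseteq(I\cap N[A])\setminus\{x\}$, contrary to the choice of $A$.
\end{claimproof}

Extend $J$ to a maximal independent set $C$ of $G-N[A]$, and note that $C\in\mathcal{C}$ and $C\cap I=J$. Let $F=C\setminus(J\cup N[\{x\}])$ and $L=I\setminus(J\cup\{x\})$. These are disjoint independent sets, and both avoid $N[J\cup\{x\}]$. Hence $L$ dominates $F$, and $G[F\cup L]$ is $P_6$-free by Claim~\ref{clm:minimal}. Let $Y$ be a smallest subset of $L$ that dominates $F$.

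Suppose first that $|Y|<m$. The set $N[Y\cup\{x\}]$ contains $C\setminus J$. It avoids $J$, because $J$ and $Y\cup\{x\}$ are disjoint subsets of $I$. So $J=C\setminus N[Y\cup\{x\}]$, and $W=V\setminus N(J\cup\{x\})$ is of form (a). Clearly $I\subseteq W$. The graph $G[W]$ is obtained from $G-N[J\cup\{x\}]$ by adding isolated vertices, so it is $P_6$-free and $W\in\mathcal{W}$.

Suppose now that $|Y|\geq m$. By the choice of $Y$, for each $y\in Y$ there is a vertex $c_y\in F$ whose only neighbor in $Y$ is $y$. The edges $yc_y$ form an induced matching.

\begin{claim}\label{clm:two}
Every vertex of $I$ is adjacent to at most two of the vertices $c_y$.
\end{claim}

\begin{claimproof}
Suppose that $z\in I$ is adjacent to $c_{y_1},c_{y_2},c_{y_3}$ for distinct $y_1,y_2,y_3\in Y$. Then $z\in L\setminus Y$. Let $i\in\{1,2\}$ and let $d\in F$ be a neighbor of $y_i$. Then $d$ is adjacent to $z$ or to $y_3$, since otherwise $d,y_i,c_{y_i},z,c_{y_3},y_3$ is an induced $P_6$ in $G[F\cup L]$. Thus $(Y\setminus\{y_1,y_2\})\cup\{z\}$ dominates $F$, contrary to the choice of $Y$.
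\end{claimproof}

Take $Y'\subseteq Y$ of size $m$, let $F'=\{c_y\colon y\in Y'\}$, and let $W$ be the corresponding set of form (b). By Claim~\ref{clm:two}, $I\subseteq W$. Suppose that $A'\subseteq W$ induces a $P_6$. The vertices of $Y'$ are isolated in $G[W]$, so $A'$ is disjoint from and anticomplete to $Y'$. It is also disjoint from $F'\subseteq N(Y')$, and at most $12$ vertices of $F'$ have a neighbor in $A'$. So $A'$ is anticomplete to at least $s$ of the edges $yc_y$ with $y\in Y'$. This gives an induced $P_6+sP_2$, a contradiction. Hence $W\in\mathcal{W}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
If $G$ is $P_6$-free, take $\mathcal{J}=\{\varnothing\}$. Otherwise $s\geq1$, and we proceed as follows.
\begin{itemize}
\item[1.] Compute the family $\mathcal{W}$ of Lemma~\ref{lem:cover}, and the family $\mathcal{X}(G[W])$ of Lemma~\ref{lem:pieces} for every nonempty $W\in\mathcal{W}$.
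\item[2.] For every such $W$ and every $Z\in\mathcal{X}(G[W])\cup\{W\}$, fix an ordering $K_1,\ldots,K_q$ of the components of $Z$. Let $\mathcal{U}$ consist of all sets $K_j$ and $K_1\cup\cdots\cup K_j$, with $1\leq j\leq q$, obtained in this way.
\item[3.] Let $\mathcal{I}$ consist of all one-vertex sets and of the maximal independent sets of all graphs $G[U\setminus N[A]]$, where $U\in\mathcal{U}$ and $A$ induces a $P_6$ in $G$.
\item[4.] Let $\mathcal{J}$ consist of the sets $J=X_1\cup X_2$, with $X_1,X_2\in\mathcal{I}$ possibly equal, such that $J$ is independent and $G-N[J]$ is $P_6$-free.
\end{itemize}
By Theorem~\ref{thm:sP2}, this takes polynomial time.

Let $I$ be a maximal independent set of $G$, and let $W\in\mathcal{W}$ contain $I$. Then $I$ is a maximal independent set of $G[W]$. In the rest of the proof, $\mathcal{D}_I$ and the term ``$I$-closed'' refer to $G[W]$, while $N[\cdot]$ refers to $G$. Call $U\subseteq W$ \emph{heavy} if $G-N[I\cap U]$ is $P_6$-free. The set $W$ is heavy, since $N[I]=V$. If $\{x\}$ is heavy for some $x\in I$, then $\{x\}\in\mathcal{J}$ and we are done. So we may assume that every heavy member of $\mathcal{D}_I$ has at least two vertices.

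We claim that there is a heavy $I$-closed set $Z\in\mathcal{X}(G[W])\cup\{W\}$ with no heavy component. If no member of $\mathcal{D}_I$ is heavy, then $Z=W$ is such a set by Lemma~\ref{lem:pieces}(i). Otherwise, let $D$ be a smallest heavy member of $\mathcal{D}_I$, and let $Z=D'$ be given by Lemma~\ref{lem:pieces}(ii). It is heavy because $I\cap Z=I\cap D$, and its components are members of $\mathcal{D}_I$ smaller than $D$. This proves the claim.

Let $K_1,\ldots,K_q$ be the components of $Z$, ordered as in step 2, and let $j$ be the least index such that $K_1\cup\cdots\cup K_j$ is heavy. Then $j\geq2$. The sets $U_1=K_1\cup\cdots\cup K_{j-1}$ and $U_2=K_j$ are $I$-closed members of $\mathcal{U}$, and neither is heavy. Hence, for $i\in\{1,2\}$, some set $A_i$ induces a $P_6$ in $G-N[I\cap U_i]$, which means that $I\cap U_i\subseteq U_i\setminus N[A_i]$. By Observation~\ref{obs:closed}, $I\cap U_i$ is a maximal independent set of $G[U_i]$, and therefore also of $G[U_i\setminus N[A_i]]$. So $I\cap U_i\in\mathcal{I}$. As $U_1\cup U_2$ is heavy, the subset $(I\cap U_1)\cup(I\cap U_2)$ of $I$ belongs to $\mathcal{J}$.
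\end{proof}

\begin{theorem}\label{thm:P6sP2}
For every fixed $s\geq0$, a maximal independent set of minimum weight in a $(P_6+sP_2)$-free graph can be found in polynomial time.
\end{theorem}

\begin{proof}
Compute the family $\mathcal{J}$ of Theorem~\ref{thm:reduction}. For $J\in\mathcal{J}$, the maximal independent sets of $G$ containing $J$ are exactly the sets $J\cup X$, where $X$ is a maximal independent set of $G-N[J]$. This graph is $P_6$-free, so Theorem~\ref{thm:P6} provides a lightest such set. We return the lightest of the $|\mathcal{J}|$ sets obtained. It is optimal because every maximal independent set of $G$ contains a member of $\mathcal{J}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Both problems belong to $\mathsf{NP}$, and \ids\ is a special case of \wids. It therefore suffices to establish hardness for the former and tractability for the latter.

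If $H$ contains a cycle, then it contains an induced cycle of length at most $|V(H)|$, and Theorem~\ref{thm:cycles} with $\ell=|V(H)|$ gives $\mathsf{NP}$-completeness. If $H$ is a forest with a vertex of degree at least three, then it contains an induced claw, and Theorem~\ref{thm:claw} applies. If $H$ contains an induced $2P_3$, then Theorem~\ref{thm:2P3} applies. In none of these cases is $H$ an induced subgraph of any $P_6+sP_2$.

In the remaining case, $H$ is a $2P_3$-free disjoint union of paths. At most one of these paths has three or more vertices, and it has at most six, since $P_7$ contains an induced $2P_3$. Hence $H$ is an induced subgraph of $P_6+sP_2$ for some $s\geq0$. Every $H$-free graph is then $(P_6+sP_2)$-free, and Theorem~\ref{thm:P6sP2} solves the problem in polynomial time. \qed

\section{Conclusion}\label{sec:conclusion}

We have classified independent domination on $H$-free graphs, with and without weights. Assuming $\mathsf{P}\neq\mathsf{NP}$, the problem is tractable exactly when $H$ contains no cycle, no induced claw and no induced $2P_3$.

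Since the weights are arbitrary, Theorem~\ref{thm:P6sP2} covers some related problems on $(P_6+sP_2)$-free graphs. Using the weights $1$ and then $-1$, one can decide whether a graph is \emph{well-covered}, that is, whether all its maximal independent sets have the same size. With $w(v)=|N(v)|+1$, the optimum equals $n$ exactly when some set dominates every vertex precisely once. This recovers the tractability of efficient domination on $P_6$-free graphs, first proved in \cite{BM16,LPL18}.

Two questions remain. The exponent of our algorithm is large because of Theorem~\ref{thm:gkpp}, and a direct proof of Lemma~\ref{lem:pieces} might reduce it. Also, Claim~\ref{clm:exchange} relies on optimality, so our method does not count solutions. Can the maximal independent sets of a $P_6$-free graph be counted in polynomial time?

\end{document}
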